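\documentclass{amsproc}
\usepackage{mathrsfs,amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\scrC}{\mathscr{C}}
\newcommand{\NK}{\mathit{NK}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[$K$-Regularity in Algebras of Smooth Functions]{
$K$-Regularity in Algebras of\\ Smooth Functions of One Variable}
\author{Claude}
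\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a one-dimensional manifold and $\scrC^\infty(M)$ be its algebra of real- or complex-valued smooth functions. We show that $\scrC^\infty(M)$ is $K$-regular, i.e., none of its algebraic $K$-groups changes when polynomial variables are adjoined. This is the smooth counterpart of theorems of Rosenberg, Friedlander--Walker, Corti\~nas--Thom and Aoki on continuous functions. In particular, we solve the stable form of Serre's problem with one smooth parameter: every finitely generated projective module over $\scrC^\infty(\R)[t_1,\ldots,t_m]$ is stably free. Likewise, smooth families of invertible polynomial matrices factor stably into their constant term and elementary matrices. The proof combines a vanishing theorem for infinite products of polynomial rings over valuation rings with polynomial approximation on intervals of variable length.
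\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

A basic principle of linear algebra over polynomial rings is that the polynomial variables create no new invariants. For example, let $\Pi(t)$ be a square matrix of complex polynomials in $t=(t_1,\ldots,t_m)$ which is a projection, i.e., $\Pi^2=\Pi$. By the solution of Serre's problem due to Quillen \cite{Qui} and Suslin \cite{Sus}, an invertible polynomial matrix conjugates $\Pi(t)$ into the constant matrix $\Pi(0)$. For a general coefficient ring $S$, the stable form of this principle is called \emph{$K$-regularity}. It requires that
\begin{equation}\label{eq:reg}
 K_i(S)\lra K_i(S[t_1,\ldots,t_m])
\end{equation}
be an isomorphism for all $i\in\Z$ and all $m$, where $K_i$ are the algebraic $K$-groups. If $S$ consists of functions of a parameter $x$, the cases $i=0$ and $i=1$ have the following meaning:
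\begin{itemize}
 \item[$(1)$] \emph{Trivialization of projections}: After adding constant diagonal blocks, a projection $\Pi(x,t)$ is conjugate to $\Pi(x,0)$.
 \item[$(2)$] \emph{Elementary factorization}: After adding an identity block, an invertible matrix $B(x,t)$ is the product of $B(x,0)$ and finitely many elementary matrices.
\end{itemize}
In both statements the matrices to be constructed are polynomial in $t$ and must be as regular in $x$ as the given ones. This is delicate, since the usual algorithms divide by leading coefficients, and these may vanish for some values of $x$.

For germs of analytic functions $K$-regularity is classical, because such germs form a regular Noetherian ring. For complex-valued continuous functions on a compact space it results from work of Rosenberg \cite{Ros}, Friedlander and Walker \cite{FW}, and Corti\~nas and Thom \cite{CT}. The latter authors also solve Serre's problem with continuous parameters in its unstable form. Aoki \cite{Aok} has extended $K$-regularity to continuous functions with values in any local division ring, in particular to real-valued functions.

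These results do not carry over to differentiable functions by any formal argument. In fact, $\scrC^k(\R)$ is \emph{not} $K$-regular for $1\le k<\infty$. By a theorem of Swan \cite{Swa}, all projective $S[t]$-modules of rank one over a reduced ring $S$ come from $S$ if, and only if, $S$ is seminormal. For rings of functions this is the implication
\begin{equation}\label{eq:joris}
 f^2\in S,\quad f^3\in S\quad\Longrightarrow\quad f\in S,
\end{equation}
and in $\scrC^k(\R)$ it fails for $f(x)=\max(x,0)^{(2k+1)/4}$. It is a theorem of Joris \cite{Jor} that \eqref{eq:joris} holds again for $S=\scrC^\infty(\R)$. See \cite{JP} for complex-valued functions, \cite{AM} for an algebraic proof, and \cite{Thi} for a proof by holomorphic approximation. To our knowledge, the question whether \eqref{eq:reg} is an isomorphism for smooth functions has been open beyond the case of rank one, even for $i=0$, $m=1$ and a single parameter $x$. The standard criteria do not apply, since $\scrC^\infty(\R)$ is neither Noetherian nor coherent.

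In the present paper we answer this question for one parameter. We show that
\begin{quote}
 \emph{$\scrC^\infty(M)$ is $K$-regular for every one-dimensional manifold $M$,}
\end{quote}
cf.\ Theorem \ref{thm:main}. In particular, $(1)$ and $(2)$ hold with smooth dependence on $x\in M$, for matrices of any size and any number of polynomial variables. There are two limitations. We do not settle the question for $\dim M\ge2$, cf.\ Remark \ref{rem:higher}. Also, our statements are stable ones, and we do not prove that the additional blocks can be omitted.

In Section \ref{sec:2} we list the facts from $K$-theory that we use and show that $K$-regularity passes to quotients by certain idempotent ideals. In Section \ref{sec:3} we prove it for arbitrary powers of $V[y]$, where $V$ is a valuation ring containing $\Q$. As a consequence, every obstruction to \eqref{eq:reg} is removed by solving \emph{one} finite system of algebraic equations, and this system can be solved for polynomial data of \emph{any} degree. The passage to finitely generated subrings and the use of bounded sequences follow \cite{CT} and \cite{Aok}. Section \ref{sec:4} transfers this result to smooth functions on the circle. There we approximate by polynomials whose degree grows slowly as the intervals of approximation shrink. The intervals are selected by a stopping rule, in the spirit of Fefferman and Phong \cite{FP} and Bony \cite{Bon}. Section \ref{sec:5} contains the final statements.

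\section{The algebraic framework}\label{sec:2}

All rings are commutative $\Q$-algebras with unit. By $K_i$, $i\in\Z$, we denote the $K$-groups of Quillen and Bass; a general reference is \cite{Wei2}.

\subsection{Nil groups}\label{sec:2.1}

Evaluation at $t=0$ splits the inclusion $S\subset S[t]$. Hence there is a natural decomposition
 $$K_i(S[t])=K_i(S)\oplus \NK_i(S).$$
We write $\NK(S)=0$ if $\NK_i(S)=0$ for all $i\in\Z$. Given a homomorphism $S\to S'$, we say that $\alpha\in\NK_i(S)$ \emph{dies in} $S'$ if its image in $\NK_i(S')$ is zero. We shall use the following known results.
\begin{itemize}
 \item[(K1)] $K_i$ commutes with filtered colimits, and $K_i(S)$ is a natural direct summand of $K_{i+1}(S[c,c^{-1}])$. Hence the same is true for $\NK_i$. If $S$ is regular Noetherian, then $\NK(S)=0$. See \cite{Wei2}.
 \item[(K2)] $\NK_i(S)$ is an $S$-module, naturally in $S$, and
  $$\NK_i(S[1/s])=\NK_i(S)[1/s],\qquad s\in S.$$
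  The substitution $t\mapsto 2t$ acts diagonalizably on $\NK_i(S)$, with eigenvalues in $\{2,4,8,\ldots\}$. These facts come from the action of the big Witt vectors; see \cite{Vor}, \cite{Wei1}, \cite{CHWW}.
 \item[(K3)] If $\NK(S)=0$, then $\NK(S[t])=0$. By induction, $S$ is then $K$-regular. This follows from the formula of \cite{CHWW} expressing $N^2K_i(S)$ through $\NK_i(S)$ and $\NK_{i-1}(S)$.
 \item[(K4)] Let $S\to S'$ be a homomorphism and $s\in S$ be a non-zero-divisor in both rings, with $S/sS\cong S'/sS'$. Then the sequence
  \begin{align*}
   \NK_{i+1}(S'[1/s])\lra\NK_i(S)&\lra\NK_i(S')\oplus\NK_i(S[1/s])\\
   &\lra\NK_i(S'[1/s])
  \end{align*}
  is exact. This is Karoubi's Mayer--Vietoris sequence; see \cite{TT}, \cite{Wei2}.
 \item[(K5)] Let $I$ be a ring without unit. Assume that any finitely many $a_\nu\in I$ can be written as $a_\nu=b_\nu cd$ with $b_\nu,c,d\in I$, where $c$ and $cd$ have the same annihilator in $I$. Then $I$ satisfies excision, i.e., $K_i(S,I)\cong K_i(S',I)$ for all $i$ whenever $S\to S'$ identifies ideals isomorphic to $I$. This is due to Suslin and Wodzicki \cite{SW}.
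 \item[(K6)] If every finitely presented $S$-module has a finite resolution by finitely generated projective modules, then $\NK_i(S)=0$ for $i\ge1$. This is Waldhausen's theorem on regular coherent rings \cite{Wal}; see also \cite{BL}.
\end{itemize}
By (K1) and (K2), the property $\NK(S)=0$ passes to all localizations of $S$. Moreover, if $s_1+\ldots+s_k=1$ and $\alpha$ dies in each $S[1/s_\nu]$, then $\alpha=0$.

\begin{lemma}\label{lem:formal}
If $\beta\in\NK_i(S[u])$ dies in $S[[u]]$, then $u^k\beta=0$ for some $k$.
\end{lemma}
\begin{proof}
Set $N=\NK_i(S[u])$, and let $\theta$ be the automorphism of $N$ and of $N[1/u]$ induced by $u\mapsto2u$. Since $N$ is a summand of $K_i(S[t][u])$, statement (K2) for the variable $u$ shows that $\theta$ is diagonalizable on $N$, with eigenvalues in $\{1,2,4,\ldots\}$.

For every $k$, the element $u^{-k}\beta\in N[1/u]$ dies in $S[[u]][1/u]$. By (K4) it lies in the image of $N$, so it is a sum of eigenvectors with eigenvalues $\ge1$. On the other hand, $\theta u^{-k}=2^{-k}u^{-k}\theta$ by naturality. For large $k$, therefore, $u^{-k}\beta$ is a sum of eigenvectors with eigenvalues $<1$. Thus it vanishes in $N[1/u]$.
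\end{proof}

\subsection{Factorizing ideals}\label{sec:2.2}

\begin{definition}
An ideal $I$ of a reduced ring is called \emph{factorizing} if for every finite set $F\subset I$ there exists a $w\in I$ with $F\subset w^2I$.
\end{definition}

In a reduced ring $w$ and $w^2$ have the same annihilator. Hence (K5), with $c=d=w$, applies to both $I$ and $I[t]$. In particular, if $S\to S'$ maps a factorizing ideal $I$ bijectively onto an ideal of $S'$, we obtain an exact sequence
\begin{equation}\label{eq:mv}
 \NK_{i+1}(S'/I)\lra\NK_i(S)\lra\NK_i(S/I)\oplus\NK_i(S').
\end{equation}

\begin{proposition}\label{prop:quot}
Let $I$ be a factorizing ideal of a reduced ring $S$. If $\NK(S)=0$, then $\NK(S/I)=0$.
\end{proposition}
\begin{proof}
Consider the subring $S'=S+I[t]$ of $S[t]$. By iterating the definition, we find for any finite set $F\subset I$ and any $d$ a $w\in I$ with $F\subset w^dS$. Hence $S'$ is the directed union of the rings $S[wt]$, $w\in I$.

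Given $w\in I$, write $w=v^2b$ with $v,b\in I$, and let $T$ be a new variable. Then
 $$S[wt]\lra S[T],\qquad \sum_n a_n(wt)^n\mapsto\sum_n a_n(vbT)^n,$$
is a well-defined homomorphism. In fact, $a_nw^n=0$ implies $(a_nv^nb^n)^2=0$, and $S$ is reduced. Its composition with the substitution $T\mapsto vt$ is the inclusion $S[wt]\subset S'$. Since $K_i(S[T])=K_i(S)$, it follows that $K_i(S)\to K_i(S')$ is surjective. Evaluation at $t=0$ shows that it is also injective.

Since $S'/I[t]=S/I$, the five lemma and excision now give
 $$K_i(S,I)\cong K_i(S',I[t])\cong K_i(S[t],I[t]),\qquad i\in\Z.$$
A second application of the five lemma yields $K_i(S/I)\cong K_i((S/I)[t])$.
\end{proof}

\section{Polynomials over valuation rings}\label{sec:3}

\subsection{Infinite products}\label{sec:3.1}

Let $V$ be a valuation ring. The ring $V[y]$ is coherent and of weak global dimension at most two \cite{Gla}, and its finitely generated projective modules are free \cite{LS}. Therefore
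\begin{equation}\label{eq:ker}
 \text{the kernel of a linear map } V[y]^a\to V[y]^b \text{ is free of rank at most }a.
\end{equation}
For a set $\Omega$ we denote by $S^\Omega$ the ring of all families $(s_\omega)_{\omega\in\Omega}$ in $S$. Note that the degrees in a family belonging to $V[y]^\Omega$ need not be bounded.

\begin{theorem}\label{thm:prod}
$\NK(V[y]^\Omega)=0$ for every valuation ring $V\supset\Q$ and every set $\Omega$.
\end{theorem}
\begin{proof}
Set $\Lambda=V[y]^\Omega$. By \eqref{eq:ker}, the kernel of a linear map $\Lambda^a\to\Lambda^b$ is a product of free $V[y]$-modules of ranks $n_\omega\le a$. It is thus isomorphic to $e_1\Lambda\oplus\ldots\oplus e_a\Lambda$, where $e_k$ is the characteristic function of $\{\omega\mid n_\omega\ge k\}$. This module is finitely generated and projective, so (K6) gives $\NK_i(\Lambda)=0$ for $i\ge1$.

We proceed by descending induction.\footnote{Lowering the degree by means of an additional variable goes back to Vorst \cite{Vor}. The role of transcendental constants was observed, for algebras essentially of finite type over a field, in \cite{CHWW}.} Assume that the assertion holds in degree $i+1$ for all $V$. Call $p\in V[c]$ primitive if one of its coefficients is a unit. The localization $V'$ of $V[c]$ at the primitive polynomials is again a valuation ring, the Gauss extension of $V$. We have homomorphisms
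 $$\Lambda[c]\lra V[c,y]^\Omega\lra V'[y]^\Omega,$$
and the second one is the localization at all families $p=(p_\omega)$ of primitive polynomials.

Let $\beta\in\NK_{i+1}(\Lambda[c])$. By assumption $\beta$ dies in $V'[y]^\Omega$, hence in $V[c,y]^\Omega[1/p]$ for some such family $p$. The reduction of $p_\omega$ modulo the maximal ideal of $V$ has only finitely many zeros. So we can choose rational numbers $a_\omega\ne b_\omega$ such that $p_\omega(a_\omega)$ and $p_\omega(b_\omega)$ are units. They define elements $a,b\in\Lambda$. With $u=c-a$, Taylor expansion gives a homomorphism
 $$V[c,y]^\Omega[1/p]\lra \big(V[y][[u]]\big)^\Omega=\Lambda[[u]]$$
which extends the inclusion $\Lambda[c]=\Lambda[u]\subset\Lambda[[u]]$. By Lemma \ref{lem:formal}, a power of $c-a$ annihilates $\beta$. The same holds for $c-b$. Since $a-b$ is a unit, $\beta=0$.

Thus $\NK_{i+1}(\Lambda[c])=0$. Then $\NK_{i+1}(\Lambda[c,c^{-1}])=0$ by (K2), and $\NK_i(\Lambda)=0$ by (K1).
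\end{proof}

Since $V^\Omega$ is a retract of $V[y]^\Omega$, we also have $\NK(V^\Omega)=0$.

\subsection{Approximate solutions}\label{sec:3.2}

In the following, $X$ and $Y$ are finite tuples of variables, and $Q$, $\wt Q$, $H$, $G$, $E$ are finite tuples of polynomials. The \emph{size} of a tuple in $\C[y]$ is the maximum of its degrees and of the absolute values of its coefficients.

\begin{proposition}\label{prop:approx}
Let $A=\Q[X]/(Q)$ and $\alpha\in\NK_i(A)$. Then there exists a tuple $\wt Q$ in $\Q[X,Y]$ with the following properties:
\begin{itemize}
 \item[$($a$)$] $\alpha$ dies in $A[Y]/(\wt Q)$.
 \item[$($b$)$] For every $l\in\N$ there is an $N=N(l)$, and for every $D>0$ there is a $B=B(l,D)$, such that the following holds. Whenever a polynomial $P$ and tuples $H$, $E$ in $\C[y]$ have size at most $D$ and satisfy
  $$Q(H)=P^NE,$$
 there is a tuple $G$ in $\C[y]$ of size at most $B$ such that
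  $$|\wt Q(z,G(y))|\le B|P(y)|^l$$
 for all $y\in[-1,1]$ and all complex vectors $z$ with $|z-H(y)|\le D|P(y)|^N$.
\end{itemize}
\end{proposition}

The essential point is that $\wt Q$ depends neither on $l$ nor on $D$.

\begin{proof}
Fix a non-principal ultrafilter on $\N$. Let $V$ be the ring of bounded complex sequences, where two sequences are identified if they agree on a set of the ultrafilter. This is a domain. For any $a,b\in V$, one of the inequalities $|a_k|\le|b_k|$ and $|b_k|\le|a_k|$ holds on such a set. Hence $V$ is a valuation ring.

Let $\Omega$ be the set of all triples $\omega=(N_\omega,P_\omega,H_\omega)$, consisting of a positive integer, an element of $V[y]$ and a tuple in $V[y]$, such that $P_\omega^{N_\omega}$ divides $Q(H_\omega)$. Set $\Lambda=V[y]^\Omega$. Let $\calN$ be the ideal of all $f\in\Lambda$ for which there is a function $L:\N\to\N_0$ with $L(N)\to\infty$ as $N\to\infty$ and
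 $$P_\omega^{L(N_\omega)}\ \text{ divides }\ f_\omega\qquad\text{for all }\omega\in\Omega.$$
Finitely many elements of $\calN$ admit a common function $L$. They then belong to $w^2\calN$, where $w_\omega=P_\omega^{\lfloor L(N_\omega)/3\rfloor}$. So $\calN$ is factorizing, and $\NK(\Lambda/\calN)=0$ by Theorem \ref{thm:prod} and Proposition \ref{prop:quot}.

The substitution $X\mapsto(H_\omega)$ defines a homomorphism $A\to\Lambda/\calN$. By (K1), it factors through an algebra $A[Y]/(\wt Q)$ in which $\alpha$ dies. Lifting the image of $Y$ to $\Lambda$, we obtain tuples $G_\omega$ and a function $L$ as above such that $P_\omega^{L(N_\omega)}$ divides $\wt Q(H_\omega,G_\omega)$ for all $\omega$.

Given $l$, choose $N\ge l$ with $L(N)\ge l$, and let $D>0$. We claim that there is a $B_0$ such that, for all $P,H,E$ as in (b), the equation
\begin{equation}\label{eq:cert}
 \wt Q(H,G)=P^l\wt E
\end{equation}
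has a solution $G,\wt E$ in $\C[y]$ of size at most $B_0$. Otherwise there are, for each $k\in\N$, data $P_k,H_k,E_k$ without a solution of size at most $k$. These data have size at most $D$, so they define polynomials over $V$ and hence an element $\omega\in\Omega$ with $N_\omega=N$. Thus \eqref{eq:cert} is solvable over $V[y]$. Representatives of a solution give complex solutions of uniformly bounded size for infinitely many $k$. This is a contradiction.

Finally, for $y$ and $z$ as in (b), the quantities $P(y)$, $H(y)$, $G(y)$, $\wt E(y)$ and $z$ are bounded in terms of $l$ and $D$. Therefore
 $$|\wt Q(z,G(y))|\le|P(y)^l\wt E(y)|+C|z-H(y)|\le C'|P(y)|^l,$$
and we take $B=\max(B_0,C')$.
\end{proof}

\section{Smooth functions on the circle}\label{sec:4}

Throughout this section let $\T=\R/2\pi\Z$ and $R=\scrC^\infty(\T,\C)$. Estimates involving constants $C_k$, $C_l$ or $C_{kl}$ are required to hold for all $k,l\in\N_0$.

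\subsection{Scales}\label{sec:4.1}

\begin{definition}
A \emph{scale} is a function $\rho:\T\to[0,1/2]$ with Lipschitz constant at most $1$. We set $U_\rho=\{x\mid\rho(x)>0\}$ and
\begin{align*}
 \calT_\rho&=\big\{h\in\scrC^\infty(U_\rho)\;\big|\; |h^{(k)}|\le C_k\,\rho^{-c(k+1)}\text{ for some }c\in\N\big\},\\
 \calI_\rho&=\big\{h\in\scrC^\infty(U_\rho)\;\big|\; |h^{(k)}|\le C_{kl}\,\rho^{l}\big\}.
\end{align*}
Here $c$ may depend on $h$ but not on $k$.
\end{definition}

Clearly $\calT_\rho$ is a reduced ring and $\calI_\rho$ is an ideal in it.\footnote{The quotient $\calT_\rho/\calI_\rho$ is formed in the same way as Colombeau's algebras of generalized functions \cite{Col}.} If $\rho$ has no zeros, then $\calT_\rho=R$. If $\rho=0$, then $\calT_\rho$ is the zero ring. Since $\rho$ is bounded by the distance to $\T\setminus U_\rho$, extension by zero identifies $\calI_\rho$ with an ideal of $R$. More generally, let $\sigma$ be a second scale with $\sigma\le C\rho$. Then $\calI_\sigma$ is an ideal of $\calT_\rho$, and the restriction $\calT_\rho\to\calT_\sigma$ maps it bijectively onto the ideal $\calI_\sigma$ of $\calT_\sigma$.

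With $\rho$ we associate a covering of Whitney type. Choose a maximal family of points $x_j\in U_\rho$ such that, with $r_j=\rho(x_j)$, the intervals $|x-x_j|<r_j/100$ are pairwise disjoint. Then the intervals $|x-x_j|\le r_j/8$ cover $U_\rho$. Moreover $\sum_jr_j<\infty$, so only finitely many $r_j$ exceed any given positive number. On
 $$J_j=[x_j-r_j/2,\,x_j+r_j/2]$$
we have $r_j/2\le\rho\le3r_j/2$. Hence each $J_j$ meets a bounded number of the others, and the family $(J_j)$ splits into finitely many subfamilies of pairwise disjoint intervals. By the usual construction there is a partition of unity $\sum_j\chi_j=1$ on $U_\rho$ with
 $$\chi_j\ge0,\qquad \mathrm{supp}\,\chi_j\subset\{|x-x_j|\le r_j/4\},\qquad|\chi_j^{(k)}|\le C_kr_j^{-k}.$$
The function $\wt\rho=\sum_jr_j\chi_j$ is comparable to $\rho$ and satisfies $|\wt\rho^{\,(k)}|\le C_k\rho^{1-k}$. In particular, it is a unit of $\calT_\rho$.

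Part (b) of the next lemma is a variant of the classical factorization of flat functions \cite{Tou}. Its connection with excision is due to Wodzicki \cite{Wod}.

\begin{lemma}\label{lem:ideal}
Let $\rho$ be a scale.
\begin{itemize}
 \item[$($a$)$] If $h\in\calT_\rho$ and $|h|\le C_l\rho^l$, then $h\in\calI_\rho$. In particular, $R/\calI_\rho$ is reduced.
 \item[$($b$)$] The ideal $\calI_\rho$ is factorizing.
\end{itemize}
\end{lemma}
\begin{proof}
(a) We have $|h'(x)|\le2\delta^{-1}\sup|h|+\delta\sup|h''|$, with suprema taken over $[x,x+\delta]$. Choosing $\delta=\rho(x)^p$ with large $p$ gives $|h'|\le C_l\rho^l$. Since $h'\in\calT_\rho$, we can iterate.

(b) Let $F\subset\calI_\rho$ be finite. Let $n_j$ be the largest integer $n\in[0,1/r_j]$ such that
 $$|h^{(k)}|\le r_j^{n^2}\quad\text{on }J_j\qquad\text{for all }h\in F\text{ and all }k<n.$$
For each $n$, all but finitely many $n_j$ exceed $n$. Hence $w=\sum_jr_j^{n_j}\chi_j$ belongs to $\calI_\rho$. At each point of $U_\rho$ some $\chi_j$ is bounded below by a fixed positive constant. It follows that $|h^{(k)}|\le C_{kl}w^l$ for $h\in F$. Since the derivatives of $w$ are bounded, $h/w^2\in\calI_\rho$.
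\end{proof}

\subsection{Gluing of polynomials}\label{sec:4.2}

\begin{lemma}\label{lem:glue}
Let $A$, $\alpha$, $\wt Q$ be as in Proposition {\rm\ref{prop:approx}}, and let $\sigma\le C\rho$ be scales. Let $h$ be a tuple in $\calT_\rho$ such that $X\mapsto h$ defines a homomorphism $A\to\calT_\rho/\calI_\sigma$. Assume that, for the covering associated with $\rho$, there are tuples $G_j$ in $\C[y]$ with coefficients bounded by $C/r_j$ and
 $$\Big|\wt Q\Big(h(x),G_j\Big(\frac{x-x_j}{r_j}\Big)\Big)\Big|\le C_l\,\sigma(x)^l,\qquad x\in J_j,$$
uniformly in $j$. Then $\alpha$ dies in $\calT_\rho/\calI_\sigma$.
\end{lemma}
\begin{proof}
Fix one of the subfamilies of pairwise disjoint intervals, and let $\sum'$ denote summation over it. Choose a smooth function $\psi$ which is supported in $(-1/2,1/2)$ and equals $1$ on $[-1/4,1/4]$. Set
 $$\chi={\sum}'\chi_j,\qquad G(x)={\sum}'(\psi G_j)\Big(\frac{x-x_j}{r_j}\Big).$$
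For $|y|\le1/2$ we have $|G_j^{(k)}(y)|\le C_k/r_j$, whatever the degree of $G_j$. Thus $G$ is a tuple in $\calT_\rho$. By assumption $|\chi\wt Q(h,G)|\le C_l\sigma^l$ on $U_\rho$, so the entries of $\chi\wt Q(h,G)$ belong to $\calI_\sigma$ by Lemma \ref{lem:ideal}(a).

Consequently $A\to(\calT_\rho/\calI_\sigma)[1/\chi]$ factors through $A[Y]/(\wt Q)$, and $\alpha$ dies in this localization. It remains to note that the finitely many functions $\chi$ add up to $1$.
\end{proof}

\begin{proposition}\label{prop:boundary}
$\NK(\calT_\rho/\calI_\rho)=0$ for every scale $\rho$.
\end{proposition}
\begin{proof}
A given class comes from a subring generated by the residues of finitely many $u_\nu\in\calT_\rho$. Let $c\ge1$ be a common exponent for the $u_\nu$. Let $h$ be the tuple consisting of $\wt\rho$ and the functions $\wt\rho^{\,c}u_\nu$. Then
 $$|h^{(k)}|\le C_k\,\rho^{-ck}.$$
Let $A=\Q[X]/(Q)$ be the subring of $\calT_\rho/\calI_\rho$ generated by $h$, so that the entries of $Q(h)$ belong to $\calI_\rho$. The given class comes from $A[1/\wt\rho\,]$. After multiplying it by a power of the unit $\wt\rho$, we may assume by (K2) that it comes from some $\alpha\in\NK_i(A)$. Choose $\wt Q$ according to Proposition \ref{prop:approx}.

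The function $\rho^{c+1}$ is a scale which defines the same ring and the same ideal as $\rho$. We use the covering associated with $\rho^{c+1}$. Thus $r_j=\pi_j^{c+1}$, where $\pi_j=\rho(x_j)$. The functions $h_j(y)=h(x_j+r_jy)$ satisfy
 $$|h_j^{(k)}(y)|\le C_k\pi_j^k,\qquad|Q(h_j(y))|\le C_l\pi_j^l,\qquad|y|\le1/2.$$
Given $l$, let $N=N(l)$, and let $H_j$ be the Taylor polynomial of $h_j$ at $0$ of degree less than $N$. On $[-1/2,1/2]$ both $h_j-H_j$ and $Q(H_j)$ are bounded by $C\pi_j^N$, uniformly in $j$. The degree of $Q(H_j)$ is bounded as well. Hence $Q(H_j)=\pi_j^NE_j$, where $H_j$ and $E_j$ have uniformly bounded size. We apply Proposition \ref{prop:approx} with the constant polynomial $P=\pi_j$. It yields a number $B_l\ge1$, independent of $j$, and tuples $G_{j,l}$ of size at most $B_l$ such that
 $$|\wt Q(h_j(y),G_{j,l}(y))|\le B_l\pi_j^l,\qquad|y|\le1/2.$$

Now let $l_j$ be the largest integer $l\in[1,1/\pi_j]$ with $B_l\le B_1/\pi_j$, and set $G_j=G_{j,l_j}$. The coefficients of $G_j$ are bounded by $B_1/r_j$, and $|\wt Q(h_j,G_j)|\le B_1\pi_j^{l_j-1}$. For each $l$, all but finitely many $l_j$ exceed $l$. So Lemma \ref{lem:glue} applies, with both scales equal to $\rho^{c+1}$.
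\end{proof}

Together with \eqref{eq:mv} and Lemma \ref{lem:ideal}(b) this gives:

\begin{corollary}\label{cor:split}
Let $\sigma\le C\rho$ be scales. A class in $\NK_i(\calT_\rho)$ vanishes if it dies both in $\calT_\rho/\calI_\sigma$ and in $\calT_\sigma$. In particular, a class in $\NK_i(R)$ vanishes if it dies both in $R/\calI_\sigma$ and in $\calT_\sigma$.
\end{corollary}

\subsection{Scales adapted to a function}\label{sec:4.3}

In this subsection $g$ denotes a smooth function which is itself a scale and which is \emph{flat} at each of its zeros, i.e., vanishes there together with all derivatives.

\begin{definition}
A compact interval $J$, of positive length at most $1$, is called \emph{$n$-tame} if there are points $a_1,\ldots,a_n\in J$, not necessarily distinct, such that
 $$g(x)\ge\min_\nu|x-a_\nu|^n\qquad\text{for all }x\in J.$$
\end{definition}

This property persists when $n$ is increased. It also passes to subintervals, as one sees by replacing each $a_\nu$ with the nearest point of the subinterval. Since all zeros of $g$ are flat, $g$ is positive on every $n$-tame interval.

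\begin{lemma}\label{lem:tame}
For every $l\in\N$ there are $m_l\in\N$ and $\delta_l>0$ such that $[x-r,x+r]$ is $m_l$-tame whenever $0<r\le\delta_l$ and $g(x)\ge r^l$.
\end{lemma}
\begin{proof}
The constants in this proof depend only on $g$ and $l$. For $|y|\le1$ set
 $$\gamma(y)=g(x+ry),\qquad \mu(y)=\max_{0\le k\le l}|\gamma^{(k)}(y)|.$$
Then $\mu(0)\ge r^l$ and $|\gamma^{(l+1)}|\le Cr^{l+1}\le Cr\mu(0)$. By Taylor's formula,
 $$\mu(y)\le C\mu(y')+Cr\mu(0),\qquad y,y'\in[-1,1].$$
For small $r$, therefore, $\mu(y)$ is comparable to $\mu(0)$, and all derivatives of $\gamma$ up to order $l+1$ are bounded by $C\mu(0)$. So $[-1,1]$ can be divided into a bounded number of intervals on each of which $|\gamma^{(k)}|\ge cr^l$ for some fixed $k\le l$, with $c>0$.

Let $F$ consist of the endpoints of these intervals and, in each of them, the zeros of $\gamma,\ldots,\gamma^{(k-1)}$. By Rolle's theorem the cardinality of $F$ is bounded. Let $d(y)\le1$ denote the distance from $y$ to $F$. Between two consecutive points of $F$, none of $\gamma,\ldots,\gamma^{(k)}$ changes sign. For $q<k$, the value $|\gamma^{(q)}(y)|$ is thus at least the integral of $|\gamma^{(q+1)}|$ between $y$ and one of these two points. Descending induction on $q$ gives
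 $$|\gamma^{(q)}(y)|\ge cr^l\,\frac{d(y)^{k-q}}{(k-q)!},\qquad 0\le q\le k.$$
Hence $\gamma(y)\ge c\,(rd(y))^l/l!\ge(rd(y))^{l+1}$, provided $r\le c/l!$. Since $rd(y)$ is the distance from $x+ry$ to $x+rF$, the claim follows.
\end{proof}

\begin{proposition}\label{prop:adapted}
For every class in $\NK_i(R)$ there exists a scale $\rho$ such that $g\in\calI_\rho$ and the class dies in $\calT_\rho/\calI_g$.
\end{proposition}
\begin{proof}
The class comes from some $\alpha\in\NK_i(A)$, where $A=\Q[X]/(Q)$ is the subring generated by a tuple $h$ in $R$. Thus $Q(h)=0$. Choose $\wt Q$ according to Proposition \ref{prop:approx}.

Let us first construct local solutions. Let $x_0\in\T$, let $P$ be a monic polynomial of degree $n$ with all roots in $[-1,1]$, and let $N=N(n^2)$. Let $H$ be the Hermite interpolation polynomial of $y\mapsto h(x_0+y)$ at the roots of $P^N$, counted with multiplicity. Divided differences of order $k$ are bounded by $\sup|h^{(k)}|$. By Newton's formula, therefore, the size of $H$ is bounded by a constant $D_n$ independent of $x_0$ and $P$, and
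 $$|h(x_0+y)-H(y)|\le D_n|P(y)|^N,\qquad|y|\le1.$$
Since $Q(h)=0$, the polynomial $P^N$ divides $Q(H)$. As $P$ is monic with bounded coefficients, the size of the quotient is also bounded in terms of $n$. Proposition \ref{prop:approx} now yields a number $B_n\ge1$, independent of $x_0$ and $P$, and a tuple $G$ of size at most $B_n$ with
\begin{equation}\label{eq:local}
 |\wt Q(h(x_0+y),G(y))|\le B_n|P(y)|^{n^2},\qquad|y|\le1.
\end{equation}

Next we define the scale. For $0<r\le1/2$, let $n(r)$ be the largest integer $n\in[1,1/r]$ with $B_n\le B_1/r$. Then $n(r)$ increases to infinity as $r$ decreases to $0$. Set
 $$\rho(x)=\sup\big\{r\in(0,1/2]\;\big|\;[x-r,x+r]\text{ is $n(r)$-tame}\big\},$$
where $\sup\emptyset=0$. A subinterval of radius $r'$ of an $n(r)$-tame interval of radius $r$ is $n(r')$-tame. Hence $\rho(x')\ge\rho(x)-|x-x'|$, and $\rho$ is a scale. If $\rho(x)<r\le\min(\delta_l,1/2)$ and $n(r)\ge m_l$, then $g(x)<r^l$ by Lemma \ref{lem:tame}. Thus $g\le C_l\rho^l$ on $\T$, and $g\in\calI_\rho$ by Lemma \ref{lem:ideal}(a). In particular $g\le C\rho$, so that $\calT_\rho/\calI_g$ is defined.

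Finally, consider the covering associated with $\rho$. The interval $J_j$ is $n_j$-tame with $n_j=n(r_j/2)$. Let $a_1,\ldots,a_{n_j}$ be corresponding points, and set $P(y)=\prod_\nu(x_j+y-a_\nu)$. On $J_j$ all factors have modulus at most $1$, so
 $$|P(x-x_j)|^{n_j}\le\min_\nu|x-a_\nu|^{n_j}\le g(x),\qquad x\in J_j.$$
Take $G$ from \eqref{eq:local} with $x_0=x_j$, and set $G_j(y)=G(r_jy)$. The coefficients of $G_j$ are bounded by $2B_1/r_j$. Since $g\le Cr_j$ on $J_j$, we have there
 $$\Big|\wt Q\Big(h(x),G_j\Big(\frac{x-x_j}{r_j}\Big)\Big)\Big|\le\frac{2B_1}{r_j}\,g(x)^{n_j}\le Cg(x)^{n_j-1}.$$
For each $l$, all but finitely many $n_j$ exceed $l$. On the finitely many remaining intervals $g$ has a positive minimum. Hence the right-hand side is bounded by $C_l\,g(x)^l$ uniformly in $j$, and Lemma \ref{lem:glue} applies with $\sigma=g$.
\end{proof}

\subsection{The vanishing theorem}\label{sec:4.4}

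For an open set $U\subset\T$, let $W_U$ be the set of all $w\in R$ that are positive on $U$ and flat on $\T\setminus U$. Then
\begin{equation}\label{eq:loc}
 \scrC^\infty(U)=W_U^{-1}R.
\end{equation}
In fact, let $u\in\scrC^\infty(U)$, and let $(\varphi_j)$ be a compactly supported partition of unity on $U$. If the numbers $\varepsilon_j>0$ are small enough, both $w=\sum\varepsilon_j\varphi_j$ and $wu=\sum\varepsilon_j\varphi_ju$ converge in $\scrC^\infty(\T)$, and $w\in W_U$. Moreover, a function in $R$ that vanishes on $U$ is annihilated by every element of $W_U$.

\begin{lemma}\label{lem:torsion}
Let $\alpha\in\NK_i(R)$, and let $f\in R$ be non-negative with $f\alpha=0$. Then there exists a scale $\rho$ such that $f\in\calI_\rho$ and $\alpha$ dies in $\calT_\rho$.
\end{lemma}
\begin{proof}
Let $U$ be the open set of points at which $f$ is not flat, and let $\Omega$ be the set of zeros of $f$ in $U$. These zeros have finite order, so $\Omega$ is discrete and closed in $U$. Taylor expansion gives a homomorphism
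 $$\scrC^\infty(U)\lra\C[[y]]^\Omega.$$
The function $f$ is a non-zero-divisor in both rings. In both cases the quotient by $f$ is $\prod_{\omega\in\Omega}\C[y]/(y^{k_\omega})$, where $k_\omega$ is the order of $f$ at $\omega$. Since $\C[[y]]$ is a valuation ring, the Nil groups of $\C[[y]]^\Omega$ and of its localizations vanish by Theorem \ref{thm:prod}. As $\alpha$ dies in $\scrC^\infty(U)[1/f]$, it follows from (K4) that $\alpha$ dies in $\scrC^\infty(U)$.

By \eqref{eq:loc} and (K2), there is a $w\in W_U$ with $w\alpha=0$. For small $\varepsilon>0$, the function $g=\varepsilon(f+w)$ is a scale. Its zero set is $\T\setminus U$, where it is flat, and $g\alpha=0$. Since $|(1/g)^{(k)}|\le C_kg^{-k-1}$, the function $g$ is a unit of $\calT_g$. Hence $\alpha$ dies in $\calT_g$.

Now choose $\rho$ according to Proposition \ref{prop:adapted}. Then $\alpha$ also dies in $\calT_\rho/\calI_g$, hence in $\calT_\rho$ by Corollary \ref{cor:split}. Finally, $0\le\varepsilon f\le g$ and Lemma \ref{lem:ideal}(a) give $f\in\calI_\rho$.
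\end{proof}

\begin{theorem}\label{thm:circle}
$\NK(R)=0$.
\end{theorem}
\begin{proof}
Let $\alpha\in\NK_i(R)$. It comes from a finitely generated $\Q$-subalgebra $A$ of $R$. Consider all scales $\rho$ such that $\alpha$ dies in $\calT_\rho$; the scale $\rho=0$ is one of them. Since $A$ is Noetherian, we can choose such a $\rho$ for which the ideal
 $$\mathfrak a=A\cap\calI_\rho$$
is maximal among the ideals arising in this way.

Suppose that $\mathfrak a\ne A$. By Lemma \ref{lem:ideal}(a), $A/\mathfrak a$ is a non-zero reduced algebra of finite type over $\Q$. Its regular locus is open and non-empty. So there is a $b\in A\setminus\mathfrak a$ such that $(A/\mathfrak a)[1/b]$ is regular. By (K1) and (K2), $b^k\alpha$ dies in $R/\calI_\rho$ for some $k\ge1$. Let $a_1,\ldots,a_s$ generate $\mathfrak a$, and set
 $$f=|b|^{2k}+|a_1|^2+\ldots+|a_s|^2\;\in\;R.$$
Then $f\alpha$ dies both in $R/\calI_\rho$ and in $\calT_\rho$. Thus $f\alpha=0$ by Corollary \ref{cor:split}. Lemma \ref{lem:torsion} provides a scale $\rho'$ such that $\alpha$ dies in $\calT_{\rho'}$ and $f\in\calI_{\rho'}$. By Lemma \ref{lem:ideal}(a), $\calI_{\rho'}$ then contains $b,a_1,\ldots,a_s$. This contradicts the maximality of $\mathfrak a$.

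Hence $1\in\calI_\rho$. Then $\rho$ has no zeros, $\calT_\rho=R$, and $\alpha=0$.
\end{proof}

\section{One-dimensional manifolds}\label{sec:5}

\subsection{$K$-regularity}\label{sec:5.1}

Manifolds are assumed to be Hausdorff and second countable. They need not be compact or connected.

\begin{theorem}\label{thm:main}
Let $M$ be a one-dimensional smooth manifold without boundary, or a compact interval. Let $S$ be $\scrC^\infty(M,\C)$ or $\scrC^\infty(M,\R)$. Then
 $$K_i(S)\lra K_i(S[t_1,\ldots,t_m])$$
is an isomorphism for all $i\in\Z$ and all $m\in\N$.
\end{theorem}
\begin{proof}
By (K3) it suffices to show $\NK(S)=0$. We first consider complex-valued functions.

If $M$ is a compact interval, regard it as an arc in $\T$, and let $\rho$ be the minimum of $1/2$ and the distance to $M$. Then $S=R/\calI_\rho$. The claim follows from Theorem \ref{thm:circle}, Lemma \ref{lem:ideal}(b) and Proposition \ref{prop:quot}.

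If $M$ is a countable disjoint union of open intervals, it is diffeomorphic to an open subset of $\T$. Then $S$ is a localization of $R$ by \eqref{eq:loc}.

An arbitrary $M$ without boundary is the union of two open sets $M_1$, $M_2$ of this kind; they are obtained by removing from each circle one or the other of two distinct points. Let $\varphi_1+\varphi_2=1$ be a subordinate partition of unity. Then $S[1/\varphi_\nu]\cong\scrC^\infty(M_\nu)[1/\varphi_\nu]$. So every class dies in both localizations and therefore vanishes.

Finally, $\scrC^\infty(M,\C)$ is free of rank two over $\scrC^\infty(M,\R)$. Extension of scalars followed by transfer is thus multiplication by $2$ on $\NK_i(\scrC^\infty(M,\R))$. This map is zero by the complex case, and the group is a $\Q$-vector space.
\end{proof}

\subsection{Projections and invertible matrices}\label{sec:5.2}

Let $S$ be as in Theorem \ref{thm:main}, and write $t=(t_1,\ldots,t_m)$. The inverse of the isomorphism in that theorem is induced by evaluation at $t=0$. Hence a projection or an invertible matrix over $S[t]$ has the same class in $K_0$ or $K_1$, respectively, as its value at $t=0$. By the definition of these groups we obtain:

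\begin{corollary}\label{cor:serre}
Let $\Pi(x,t)$ be a projection and $B(x,t)$ be an invertible matrix over $S[t]$.
\begin{itemize}
 \item[$($a$)$] There are $k,l\in\N_0$ and an invertible matrix $\Phi(x,t)$ over $S[t]$ such that
  $$\Phi(x,t)\,\big(\Pi(x,t)\oplus1_k\oplus0_l\big)\,\Phi(x,t)^{-1}=\Pi(x,0)\oplus1_k\oplus0_l.$$
 \item[$($b$)$] For some $k\in\N_0$, the matrix $B(x,0)^{-1}B(x,t)\oplus1_k$ is a finite product of elementary matrices over $S[t]$.
\end{itemize}
\end{corollary}

Smooth vector bundles over an interval are trivial. Part (a) therefore shows that every finitely generated projective module over $\scrC^\infty(\R)[t_1,\ldots,t_m]$ or $\scrC^\infty([0,1])[t_1,\ldots,t_m]$ is stably free.

\begin{remark}\label{rem:higher}
Our argument does not decide whether $\scrC^\infty(M)$ is $K$-regular for $\dim M\ge2$. The restriction to one variable enters in Sections {\rm\ref{sec:4.3}} and {\rm\ref{sec:4.4}}, where we interpolate at finitely many points and use that zeros of finite order are isolated. More seriously, Theorem {\rm\ref{thm:prod}} rests on \eqref{eq:ker}. This statement fails for $V[y_1,y_2]$, as the kernel of the row $(\pi,y_1,y_2)$ shows for any non-zero non-unit $\pi\in V$.
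\end{remark}

\begin{small}
\begin{thebibliography}{CHWW}

\bibitem[AM]{AM} I.~Amemiya, K.~Masuda. \emph{On Joris' theorem on differentiability of functions}. Kodai Math. J. \textbf{12} (1989), 92--97.

\bibitem[Aok]{Aok} K.~Aoki. \emph{$K$-theory of rings of continuous functions}. arXiv:2402.05257.

\bibitem[BL]{BL} A.~Bartels, W.~L\"uck. \emph{Vanishing of Nil-terms and negative $K$-theory for additive categories}. arXiv:2002.03412.

\bibitem[Bon]{Bon} J.-M.~Bony. \emph{Sommes de carr\'es de fonctions d\'erivables}. Bull. Soc. Math. France \textbf{133} (2005), 619--639.

\bibitem[Col]{Col} J.-F.~Colombeau. \emph{New Generalized Functions and Multiplication of Distributions}. North-Holland, 1984.

\bibitem[CHWW]{CHWW} G.~Corti\~nas, C.~Haesemeyer, M.~E.~Walker, C.~Weibel. \emph{Bass' $NK$ groups and cdh-fibrant Hochschild homology}. Invent. Math. \textbf{181} (2010), 421--448.

\bibitem[CT]{CT} G.~Corti\~nas, A.~Thom. \emph{Algebraic geometry of topological spaces I}. Acta Math. \textbf{209} (2012), 83--131.

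\bibitem[FP]{FP} C.~Fefferman, D.~H.~Phong. \emph{On positivity of pseudo-differential operators}. Proc. Nat. Acad. Sci. USA \textbf{75} (1978), 4673--4674.

\bibitem[FW]{FW} E.~M.~Friedlander, M.~E.~Walker. \emph{Comparing $K$-theories for complex varieties}. Amer. J. Math. \textbf{123} (2001), 779--810.

\bibitem[Gla]{Gla} S.~Glaz. \emph{Commutative Coherent Rings}. Lecture Notes in Math. \textbf{1371}, Springer, 1989.

\bibitem[Jor]{Jor} H.~Joris. \emph{Une $\scrC^\infty$-application non-immersive qui poss\`ede la propri\'et\'e universelle des immersions}. Arch. Math. \textbf{39} (1982), 269--277.

\bibitem[JP]{JP} H.~Joris, E.~Preissmann. \emph{Pseudo-immersions}. Ann. Inst. Fourier \textbf{37} (1987), 195--221.

\bibitem[LS]{LS} Y.~Lequain, A.~Simis. \emph{Projective modules over $R[X_1,\ldots,X_n]$, $R$ a Pr\"ufer domain}. J. Pure Appl. Algebra \textbf{18} (1980), 165--171.

\bibitem[Qui]{Qui} D.~Quillen. \emph{Projective modules over polynomial rings}. Invent. Math. \textbf{36} (1976), 167--171.

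\bibitem[Ros]{Ros} J.~Rosenberg. \emph{$K$ and $KK$: topology and operator algebras}. Proc. Sympos. Pure Math. \textbf{51}, Part 1, Amer. Math. Soc., 1990, 445--480.

\bibitem[Sus]{Sus} A.~A.~Suslin. \emph{Projective modules over polynomial rings are free}. Dokl. Akad. Nauk SSSR \textbf{229} (1976), 1063--1066.

\bibitem[SW]{SW} A.~A.~Suslin, M.~Wodzicki. \emph{Excision in algebraic $K$-theory}. Ann. of Math. \textbf{136} (1992), 51--122.

\bibitem[Swa]{Swa} R.~G.~Swan. \emph{On seminormality}. J. Algebra \textbf{67} (1980), 210--229.

\bibitem[Thi]{Thi} V.~Thilliez. \emph{Functions with ultradifferentiable powers}. Results Math. \textbf{75} (2020), no. 79.

\bibitem[TT]{TT} R.~W.~Thomason, T.~Trobaugh. \emph{Higher algebraic $K$-theory of schemes and of derived categories}. The Grothendieck Festschrift III, Birkh\"auser, 1990, 247--435.

\bibitem[Tou]{Tou} J.-C.~Tougeron. \emph{Id\'eaux de fonctions diff\'erentiables}. Springer, 1972.

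\bibitem[Vor]{Vor} T.~Vorst. \emph{Localization of the $K$-theory of polynomial extensions}. Math. Ann. \textbf{244} (1979), 33--53.

\bibitem[Wal]{Wal} F.~Waldhausen. \emph{Algebraic $K$-theory of generalized free products}. Ann. of Math. \textbf{108} (1978), 135--256.

\bibitem[Wei1]{Wei1} C.~Weibel. \emph{Mayer--Vietoris sequences and module structures on $NK_*$}. Lecture Notes in Math. \textbf{854}, Springer, 1981, 466--493.

\bibitem[Wei2]{Wei2} C.~Weibel. \emph{The $K$-book}. Graduate Studies in Mathematics \textbf{145}, Amer. Math. Soc., 2013.

\bibitem[Wod]{Wod} M.~Wodzicki. \emph{Excision in cyclic homology and in rational algebraic $K$-theory}. Ann. of Math. \textbf{129} (1989), 591--639.

\end{thebibliography}
\end{small}

\end{document}
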